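\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}

\title[Wave equations with repulsive potential]{Global solvability for nonlinear wave equations with an arbitrary repulsive radial potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Strauss conjecture, repulsive potential, semilinear wave equation}

\begin{document}

\begin{abstract}
We prove small data global existence for the 3d semilinear wave equation with any power $p>1+\sqrt2$ and any non-negative, non-increasing radial potential. No decay, size or regularity is required of the potential, the data need not be radial, and all constants are independent of the potential. Global existence persists down to the Strauss exponent in dimensions two and four as well. We show that this fails in every dimension $n\ge5$.
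\end{abstract}

\maketitle

\section{Introduction}

We consider real-valued solutions of the Cauchy problem
\begin{equation}\label{pn}
\begin{aligned}
&(\partial_t^2-\Delta+V(|x|))u=F(u),\qquad (t,x)\in[0,T)\times\R^n,\\
&u(0,x)=f(x),\quad \partial_tu(0,x)=g(x),
\end{aligned}
\end{equation}
mainly for $n=3$. In the existence results $F\in C^2(\R)$ satisfies
\begin{equation}\label{F}
|F^{(j)}(u)|\le b|u|^{p-j},\qquad j=0,1,2,
\end{equation}
with $p>2$, as do $\pm|u|^{p-1}u$ and $\pm|u|^p$. The hypothesis on the potential is that
\begin{equation}\label{V}
V:(0,\infty)\to[0,\infty)\ \text{ is non-increasing.}
\end{equation}
This allows $V=ar^{-\alpha}$ for all $a,\alpha\ge0$, singularities such as $e^{1/r}$, and potentials with infinitely many jumps.

Let $A$ be the Friedrichs extension of $-\Delta+V$ from $C_0^\infty(\R^n\setminus0)$. A strong solution is a function in $\bigcap_{j=0}^2C^j([0,T);\mathcal D(A^{1-j/2}))$ which solves \eqref{pn}, or equivalently
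\begin{equation}\label{IE}
u(t)=\cos(t\sqrt A)f+\frac{\sin t\sqrt A}{\sqrt A}g+\int_0^t\frac{\sin (t-s)\sqrt A}{\sqrt A}F(u(s))\,ds .
\end{equation}

For $V\equiv0$ the threshold for small data is the Strauss exponent $p_S(n)$, the positive root of $(n-1)p^2-(n+1)p-2=0$. John \cite{John} found the value $p_S(3)=1+\sqrt2$, and Schaeffer \cite{Sch} proved blow-up at this power. For higher dimensions see \cite{Sid} on blow-up and \cite{LS,GLS} on existence.

For $V\not\equiv0$, global existence was proved for small short range potentials in \cite{ST}, and for smooth non-negative potentials of compact support in \cite{GHK}. The inverse-square potential is treated in \cite{BPST} for large powers, and in \cite{DFW} down to the critical power for radial data. Blow-up results for $F=|u|^p$ can be found in \cite{YZ,DKS,LLTW,ITW}.

The closest work to ours is that of Georgiev and Kubo \cite{GK}. They obtain global non-radial solutions for $n=3$ and $1+\sqrt2<p<3$, provided that $r^2V(r)$ is $C^1$, non-increasing, bounded, and bounded below by a constant larger than $3/4$. Their conformal multiplier needs the monotonicity of $r^2V$. In all the existence results just quoted, $|V|\lesssim r^{-2}$.

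We show that \eqref{V} alone is enough, for the same data as in \cite{GK} and for all supercritical powers. We write $B(R)=\{|x|\le R\}$ and $\|\cdot\|=\|\cdot\|_{L^2}$.

\begin{thm}\label{main}
Let $n=3$ and $p>1+\sqrt2$. There are $\eta_0,C>0$, depending only on $p$ and $b$, with the following property. Suppose that $V$ satisfies \eqref{V}, that $(f,g)\in\mathcal D(A)\times\mathcal D(A^{1/2})$ is supported in $B(1)$, and that
\[
\eta:=\|f\|+\|Af\|+\|g\|+\|A^{1/2}g\|\le\eta_0 .
\]
Then \eqref{pn} has a unique global strong solution. For all $t\ge0$ we have $\supp u(t)\subset B(1+t)$ and
\begin{equation}\label{bound}
\|Au(t)\|+\|A^{1/2}u(t)\|+\|A^{1/2}\partial_tu(t)\|+\|\partial_tu(t)\|\le C\eta .
\end{equation}
If $p>5/2$, then also $\|u(t)\|\le C\eta$.
\end{thm}

The statement in \cite{GK} includes a bound for $\|u(t)\|$ for all $1+\sqrt2<p<3$. That part cannot hold in general when $p<5/2$; see Remark \ref{L2}.

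The range of $p$ is optimal for the class \eqref{V}, which contains $V\equiv0$. For smaller powers, no such potential makes the order of the lifespan shorter than in the free case.

\begin{thm}\label{life}
Let $n=3$ and $2<p\le1+\sqrt2$, and let $V,f,g,\eta$ be as above. There are $c,\eta_0>0$, depending only on $p$ and $b$, such that for $\eta\le\eta_0$ the lifespan of the strong solution satisfies
\[
T_*\ge\begin{cases}c\,\eta^{-p(p-1)/(1+2p-p^2)},&p<1+\sqrt2,\\
\exp\big(c\,\eta^{-p(p-1)}\big),&p=1+\sqrt2.\end{cases}
\]
\end{thm}

For $F=|u|^p$ these orders are attained when $V\equiv0$ \cite{Lin,Zhou}; see \cite{LLTW,ITW} for upper bounds with a potential.

The next result covers dimensions two to four, data of scale-critical decay, and potentials with a negative part up to the Hardy constant. We replace \eqref{V} by the weaker condition that
\begin{equation}\label{U}
U(r):=V(r)+\frac{(n-2)^2}{4r^2}\ \text{ is non-negative and non-increasing.}
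\end{equation}
Let $\Omega$ run over the identity and the rotation fields $x_i\partial_j-x_j\partial_i$, and write $H^s_\omega=H^s(S^{n-1})$. Set
\begin{align*}
[f,g]&=\sup_{R>0}R^{\frac2{p-1}-\frac{n-2}2}\sum_\Omega
\big\||\nabla\Omega f|+(|V|^{\frac12}+\tfrac1R)|\Omega f|+|\Omega g|\big\|_{L^2(R<|x|<2R)},\\
\|u\|_X&=\operatorname*{ess\,sup}_{r>0}\ r^{\frac{p+1}{p(p-1)}}\|u(t,r\omega)\|_{L^p_t(0,\infty;H_\omega^{1+2/(3p)})}.
\end{align*}

\begin{thm}\label{low}
Let $2\le n\le4$ and $p_S(n)<p<\frac{n+3}{n-1}$. There are $\eta_0,C>0$, depending only on $n,p,b$, such that if \eqref{U} holds and $[f,g]\le\eta_0$, then \eqref{IE} has a unique global solution with $\|u\|_X\le C[f,g]$.
\end{thm}

Here the operators in \eqref{IE} are extended as explained in Section 6. One would like to have such a result in all dimensions, but it is false. Note that $p_S(n)<1+4/n$ exactly when $n\ge5$.

\begin{thm}\label{high}
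Let $n\ge5$, and let $g\in C_0^\infty(B(1))$ be radial, non-negative and not identically zero. There are a smooth radial non-increasing potential, with $0<V\le1$ and $V(r)\to0$ as $r\to\infty$, and positive numbers $\varepsilon_j\to0$, such that the following holds. If $p_S(n)\le p<1+4/n$ and $F(u)=|u|^p$, then the finite energy solution of \eqref{pn} with data $(0,\varepsilon_jg)$ blows up in finite time for all large $j$.
\end{thm}

Thus small data global existence reaches down to the Strauss exponent for every repulsive radial potential if and only if $n\le4$. We do not know whether $1+4/n$ is the exact threshold for this class when $n\ge5$.

The existence proofs rest on an $L^1_t\to L^q_t$ estimate at fixed radius, uniform in $V$ and with a gain of angular regularity. For the free equation, the use of $L^1$ sources and mixed radial-angular norms goes back to \cite{LS,FW,HMSSZ}. Norms with the time integration inside were used for short range potentials in \cite{BG}. Our proof of the estimate combines three classical tools: Sturm comparison, a Sonin-type monotone quantity, and the duality argument used to bound Christoffel functions. The a priori bounds in Theorem \ref{high} come from the test function method, as in \cite{YZ,LLTW}.

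Section 2 collects some preliminaries. Section 3 contains the eigenfunction bounds, and Section 4 turns them into space-time estimates. The theorems are proved in Sections 5--7.

\section{Preliminaries}

In Sections 2--6 no constant depends on the potential. Assume \eqref{U}. For a function $v$ on $\R^n$ we put $\widetilde v(r,\omega)=r^{(n-1)/2}v(r\omega)$. With $y=r^{-1/2}\widetilde v$, an integration by parts gives
\begin{equation}\label{form}
\|A^{1/2}v\|^2=\int_0^\infty\!\!\int_{S^{n-1}}\big(|\partial_ry|^2+r^{-2}|\nabla_\omega y|^2+Uy^2\big)\,r\,d\omega\,dr .
\end{equation}
The space $\mathcal D(A^{1/2})$ consists of all $v\in L^2\cap H^1_{\rm loc}(\R^n\setminus0)$ for which this integral is finite. To see this, truncate $y$ and use logarithmic cut-offs at $r=0$.

We write $E[v]=\|\partial_tv\|^2+\|A^{1/2}v\|^2$. Since the density in \eqref{form} is non-negative, the usual energy argument shows that waves starting in $B(R)$ lie in $B(R+t)$ at time $t$. On spherical harmonics of degree $\ell$, the operator $A$ acts on $\widetilde v$ as the Friedrichs realization of
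\begin{equation}\label{H}
H=-\partial_r^2-\frac1{4r^2}+W,\qquad W=U+\frac{\nu^2}{r^2},\qquad\nu^2=\ell(\ell+n-2).
\end{equation}

\begin{lemma}
Let $v\in\mathcal D(A^{1/2})$. If $\supp v\subset B(2)$, then
\begin{equation}\label{tr1}
\|\widetilde v(r)\|_{H^{1/2}_\omega}^2\lesssim r\log(4/r)\,\|A^{1/2}v\|^2,\qquad 0<r\le2 .
\end{equation}
If $n=3$ and $V\ge0$, then, with no condition on the support,
\begin{equation}\label{tr2}
\|\widetilde v(r)\|_{H^{1/2}_\omega}^2\lesssim r\,\|A^{1/2}v\|^2,\qquad r>0 .
\end{equation}
\end{lemma}

\begin{proof}
For each harmonic component of $y$ and each $\kappa>0$,
\[
\kappa\, y(r)^2\le2\kappa\int_r^\infty|yy'|\,dx\le\int_0^\infty(y'^2+\kappa^2x^{-2}y^2)\,x\,dx .
\]
In the second case $U\ge1/(4r^2)$, and we take $\kappa^2=\nu^2+1/4$. In the first case we take $\kappa=\nu$ if $\ell\ge1$, and use $y(r)^2\le\log(2/r)\int y'^2x\,dx$ if $\ell=0$.
\end{proof}

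\begin{lemma}\label{sum}
Let $1\le q_0<p<q_1<\infty$. If $\|f_j\|_{L^{q_i}}\le2^{j/q_i}a_j$ for $i=0,1$ and $j\ge0$, then $\|\sum_jf_j\|_{L^p}\lesssim(\sum_j2^ja_j^p)^{1/p}$.
\end{lemma}

\begin{proof}
The map $(c_j)\mapsto\sum c_jf_j/a_j$ is bounded from $\ell^1$ with weight $2^{j/q_i}$ to $L^{q_i}$. By real interpolation \cite[Theorems 5.2.1 and 5.6.1]{BL}, it is bounded from $\ell^p$ with weight $2^{j/p}$ to $L^p$.
\end{proof}

\section{Generalized eigenfunctions of the Friedrichs extension}

In this section $\nu\ge0$, and $U\ge0$ is non-increasing, smooth on $[0,\infty)$ and zero for large $r$. The letter $x$ denotes a point of $(0,\infty)$.

For $\lambda>0$ let $e_\lambda$ be the solution of $He_\lambda=\lambda^2e_\lambda$ which behaves like a positive multiple of $x^{\nu+1/2}$ at $0$, normalized by
\[
e_\lambda'(x)^2+\lambda^2e_\lambda(x)^2\to\lambda^2\qquad(x\to\infty).
\]
We use the classical expansion theorem \cite{Wei}: the map
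\[
w\mapsto\sqrt{2/\pi}\int_0^\infty e_\lambda(x)w(x)\,dx
\]
is unitary on $L^2(0,\infty)$ and transforms $H$ into multiplication by $\lambda^2$. For $U=0$ it is the Hankel transform.

The function $y=x^{-1/2}e_\lambda$ satisfies
\begin{equation}\label{y}
(xy')'=x(W-\lambda^2)y,\qquad xy'\to0\quad(x\to0).
\end{equation}

\begin{lemma}\label{sturm}
If $W-\lambda^2\ge-h^{-2}$ on $(0,L]$, where $L\le2h$, then
\[
0<e_\lambda(x_1)\le5(x_1/x_2)^{1/2}e_\lambda(x_2)\qquad\text{for }0<x_1\le x_2\le L .
\]
\end{lemma}

\begin{proof}
The Bessel function $j(x)=J_0(x/h)$ takes values in $[1/5,1]$ on $[0,2h]$, and
\[
\big(x(y'j-yj')\big)'=x(W-\lambda^2+h^{-2})\,yj .
\]
So $y/j$ is non-decreasing as long as it is positive, hence on all of $(0,L]$.
\end{proof}

The next two lemmas treat frequencies above and below the same threshold.

\begin{lemma}\label{point}
Let $r,h>0$. If $\lambda^2\ge W(r+h)+h^{-2}$, then $|e_\lambda(r)|\le20\lambda h$.
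\end{lemma}

\begin{proof}
Define $x_0$ by $\lambda^2=W(x_0)+x_0^{-2}$. Then $x_0\le r+h$. For $x\ge x_0$ we have
\[
Q:=e_\lambda'^2+\Big(\lambda^2-W+\frac1{4x^2}\Big)e_\lambda^2\ge e_\lambda'^2+x_0^{-2}e_\lambda^2
\]
and, since $W'\le0$,
\[
Q'=\Big(-W'-\frac1{2x^3}\Big)e_\lambda^2\ge-\frac{x_0^2}{2x^3}\,Q .
\]
As $Q\to\lambda^2$ at infinity, it follows that $Q\le\exp(1/4)\lambda^2$ on $[x_0,\infty)$. Hence $|e_\lambda'|\le2\lambda$ there, and $|e_\lambda(r+h)|\le2\lambda h$. So $|e_\lambda|\le4\lambda h$ on $[\max(r,x_0),r+h]$. If $r<x_0$, Lemma \ref{sturm}, with $x_0$ in place of both $h$ and $L$, gives $0<e_\lambda(r)\le5e_\lambda(x_0)$.
\end{proof}

\begin{lemma}\label{dens}
Let $\rho,h>0$, $d=\rho/(1+\nu^{2/3})$ and $S=\{\lambda>0:\lambda^2\le W(\rho+h)+h^{-2}\}$. Then
\[
\int_Se_\lambda(\rho)^2\,d\lambda\lesssim\frac1h\,\frac d{d+h}.
\]
\end{lemma}

\begin{proof}
We discard the $\lambda$ with $e_\lambda(\rho)=0$. Suppose that $e_\lambda(x)/e_\lambda(\rho)\ge\Lambda>0$ for all $\lambda$ in a measurable set $S'$ and all $x$ in an interval $I$. We claim that
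\begin{equation}\label{dual}
\mu:=\int_{S'}e_\lambda(\rho)^2\,d\lambda\le\frac\pi{2\Lambda^2|I|}.
\end{equation}
We may assume that $S'$ is relatively compact in $(0,\infty)$. The function $w(x)=\int_{S'}e_\lambda(\rho)e_\lambda(x)\,d\lambda$ has $\|w\|^2=\pi\mu/2$ by unitarity, while $w\ge\Lambda\mu$ on $I$. This proves \eqref{dual}.

Put $K=\nu^{2/3}h/(\rho+h)$, so that
\[
\frac d{d+h}=\frac\rho{(\rho+h)(1+K)} .
\]
For $\lambda\in S$ we have $W-\lambda^2\ge-h^{-2}$ on $(0,\rho+h]$. We distinguish three cases.

\emph{Case $K\le2$, $h\le\rho$.} For $|x-\rho|\le h/2$ we have $W-\lambda^2-1/(4x^2)\ge-2h^{-2}$. By Sturm comparison,
\[
e_\lambda(x)/e_\lambda(\rho)\ge\cos\big(\sqrt2(x-\rho)/h\big)\ge1/2
\]
on $[\rho,\rho+h/2]$ if $e_\lambda(\rho)e_\lambda'(\rho)\ge0$, and on $[\rho-h/2,\rho]$ otherwise. Applying \eqref{dual} to the two corresponding parts of $S$ gives the bound $C/h$.

\emph{Case $K\le2$, $h>\rho$.} Lemma \ref{sturm} gives $e_\lambda(x)/e_\lambda(\rho)\gtrsim(h/\rho)^{1/2}$ on $[\rho+h/2,\rho+h]$. So \eqref{dual} gives the bound $C\rho/h^2$.

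\emph{Case $K>2$.} For $x\le\rho+h/2$, the monotonicity of $U$ gives
\[
W(x)-\lambda^2\ge\nu^2\big(x^{-2}-(\rho+h)^{-2}\big)-h^{-2}\ge\frac{K^3-1}{h^2}\ge\frac{K^3}{2h^2}.
\]
By \eqref{y}, $y$ is positive and increasing on this interval, and for $x\ge\rho$ it satisfies $y'(x)\ge K^3(x-\rho)y(\rho)/(4h^2)$. Therefore
\[
e_\lambda(x)/e_\lambda(\rho)\gtrsim K^3\big((\rho+h)/\rho\big)^{1/2}\quad\text{on }[\rho+h/4,\rho+h/2].
\]
Now \eqref{dual} gives the bound $C\rho/(h(\rho+h)K^6)$, which suffices.
\end{proof}

\begin{prop}\label{kernel}
Let $2<q<\infty$ and $1/q+1/q'=1$. Then
\[
\Big\|\frac{e_\lambda(r)e_\lambda(\rho)}\lambda\Big\|_{L^{q'}_\lambda(0,\infty)}\le C_q\Big(\frac{\min(r,\rho)}{1+\nu^{2/3}}\Big)^{1/q}.
\]
\end{prop}

\begin{proof}
By symmetry let $\rho\le r$. Call the function in the norm $k(\lambda)$, and let $d$ be as in Lemma \ref{dens}. Put $\lambda_h=(W(r+h)+h^{-2})^{1/2}$. The intervals $S_h=[\lambda_{2h},\lambda_h]$, $h\in2^{\mathbb Z}$, cover $(0,\infty)$.

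On $S_h$ we have $\lambda\ge1/(2h)$, and $|e_\lambda(r)|\lesssim\lambda h$ by Lemma \ref{point}. Since $W(r+h)\le W(\rho+h)$, Lemma \ref{dens} applies on $S_h$ both at $r$ and at $\rho$. Consequently
\[
\|k\|_{L^1(S_h)}\lesssim\Big(\frac d{d+h}\Big)^{1/2},\qquad
\|k\|_{L^2(S_h)}\lesssim h^{1/2}\Big(\frac d{d+h}\Big)^{1/2}.
\]
By H\"older's inequality, $\|k\|_{L^{q'}(S_h)}\lesssim h^{1/q}(d/(d+h))^{1/2}$. The sum over $h$ is $O(d^{1/q})$, because $0<1/q<1/2$.
\end{proof}

\section{Weighted space-time estimates}

We return to a general potential satisfying \eqref{U}. The estimates below hold for almost every $r>0$.

\begin{prop}\label{inh}
Let $2<q<\infty$, $G\in L^1(0,T;L^2(\R^n))$ and
\[
v(t)=\mathcal LG(t):=\int_0^t\frac{\sin(t-s)\sqrt A}{\sqrt A}G(s)\,ds .
\]
Then, with a constant depending only on $n$ and $q$,
\[
\|\widetilde v(\cdot,r)\|_{L^q(0,T;H^{2/(3q)}_\omega)}\lesssim\int_0^\infty\min(r,\rho)^{1/q}\,\|\widetilde G(\cdot,\rho)\|_{L^1(0,T;L^2_\omega)}\,d\rho .
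\]
\end{prop}

\begin{proof}
By truncation we may assume that $G$ is supported in a fixed compact annulus. First let $U$ be as in Section 3. For $w\in L^2(0,\infty)$ of compact support,
\[
\Big(\frac{\sin t\sqrt H}{\sqrt H}w\Big)(r)=\frac2\pi\int_0^\infty\sin(\lambda t)\int_0^\infty\frac{e_\lambda(r)e_\lambda(\rho)}\lambda\,w(\rho)\,d\rho\,d\lambda .
\]
By the Hausdorff--Young inequality and Proposition \ref{kernel}, the $L^q_t$ norm of this function is at most
\[
C(1+\nu)^{-2/(3q)}\int_0^\infty\min(r,\rho)^{1/q}|w(\rho)|\,d\rho .
\]
Integration in $s$ gives the estimate for each spherical harmonic. Since $1\le2\le q$, Minkowski's inequality allows us to take the $\ell^2$ sum over the harmonics on both sides.

For general $U$, take $0\le\zeta\in C_0^\infty(0,1)$ with integral one, and set
\[
U_k(r)=\int_0^1\big(\min(U,k)\,1_{(0,k)}\big)(r+s/k)\,\zeta(s)\,ds .
\]
These potentials are as in Section 3, and $U_k\uparrow U$ almost everywhere. The corresponding closed forms \eqref{form} increase to the form of $A$. An increasing sequence of closed non-negative forms with densely defined limit converges in the strong resolvent sense \cite{Sim}. Hence the corresponding solutions converge to $v$ in $L^2((0,T)\times\R^n)$. We pass to a subsequence and apply Fatou's lemma.
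\end{proof}

\begin{prop}\label{hom}
Let $2<q<\infty$, and let $v$ be a finite energy solution of $(\partial_t^2+A)v=0$ with data supported in $B(R)$. Then
\[
\|\widetilde v(\cdot,r)\|_{L^q(0,\infty;H^{2/(3q)}_\omega)}\lesssim R^{1/2}\min(r,R)^{1/q}E[v]^{1/2}.
\]
\end{prop}

\begin{proof}
The class \eqref{U} is invariant under scaling, so we may take $R=1$. Let $\theta(t)$ be smooth, equal to $0$ near $t=0$ and to $1$ for $t\ge1$. For $0\le t\le1$ the function $v(t)$ is supported in $B(2)$, so \eqref{tr1} applies. This gives the estimate for $(1-\theta)v$, because $r\log(4/r)\lesssim r^{2/q}$ for $r\le2$. It also gives $\|v(t)\|^2\lesssim E[v]$ for these $t$.

Next, $\theta v=\mathcal L(2\theta'\partial_tv+\theta''v)$. The source is supported in $[0,1]\times B(2)$, and its $L^2$ norm is $O(E[v]^{1/2})$. Proposition \ref{inh} completes the proof.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{life}}

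Let $n=3$, assume \eqref{V}, and let $\eta\le1$. Then $\|A^{1/2}v\|^2=\int(|\nabla v|^2+Vv^2)\,dx$. Since $V\ge0$, for $v\in\mathcal D(A)$ we have $|v|\le(1-\Delta)^{-1}(|Av|+|v|)$. The kernel of $(1-\Delta)^{-1}$ lies in $L^2\cap L^{6/5}$, so
\begin{equation}\label{Linf}
\|v\|_{L^\infty}\lesssim\|Av\|+\|A^{1/2}v\| .
\end{equation}
By the chain rule, $F:\mathcal D(A)\to\mathcal D(A^{1/2})$ is Lipschitz on bounded sets. Iteration in \eqref{IE} therefore gives a unique maximal strong solution on $[0,T_*)$, with $\supp u(t)\subset B(1+t)$. If $T_*<\infty$, then the left side of \eqref{bound} is unbounded.

Let $Z$ run over the identity, $\partial_t$ and the three rotation fields. Each $Zu$ is a finite energy solution of $(\partial_t^2+A)Zu=ZF(u)$, with data supported in $B(1)$ and $E[Zu](0)\lesssim\eta^2$. Only the rotations of $f$ need comment. The component $f_\ell$ of degree $\ell$ is supported in $B(1)$, so
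\[
\nu^2\|f_\ell\|^2\le\|A^{1/2}f_\ell\|^2\le\|f_\ell\|\,\|Af_\ell\| .
\]
This implies $\nu\|A^{1/2}f_\ell\|\le\|Af_\ell\|$, as required.

Put $\phi=\widetilde u=ru$ and
\[
J(T)=\sum_{1\le2^j\le2T+2}2^{j(1+2p-p^2)}.
\]

\begin{lemma}\label{apriori}
Let $2<p<3$ and $T<T_*$. Suppose that \eqref{F} holds for the values taken by $u$ on $[0,T]$. There is $c=c(p,b)>0$ such that, if $\eta^{p(p-1)}J(T)\le c$, then for $p\le q<\infty$ and $0<\delta<2/(3q)$,
\begin{equation}\label{Lq}
\|\phi(\cdot,r)\|_{L^q(0,T;L^\infty_\omega)}+\sum_Z\|Z\phi(\cdot,r)\|_{L^q(0,T;H^\delta_\omega)}\lesssim\eta\min(r,1)^{1/q}.
\end{equation}
Moreover, for $t\le T$,
\begin{equation}\label{en}
E[u](t)\lesssim\eta^2,\qquad\|u(t)\|_{L^{p+1}}\lesssim\eta .
\end{equation}
\end{lemma}

\begin{proof}
Let $I_0=(0,1]$ and $I_j=(2^{j-1},2^j]$ for $j\ge1$. Set
\[
a_j=\sum_Z\int_{I_j}\|rZF(u)(\cdot,r)\|_{L^1(0,T;L^2_\omega)}\,dr,\qquad D=\Big(\sum_j2^ja_j^p\Big)^{1/p}.
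\]
We have $a_j=0$ if $2^j>2T+2$. Thus $D$ is finite, continuous in $T$, and zero at $T=0$.

We first prove \eqref{Lq} with $\eta+D$ in place of $\eta$. The free part of $Zu$ is covered by Proposition \ref{hom}. By Proposition \ref{inh}, the part of the source lying over $I_j$ contributes at most $C\min(r,2^j)^{1/q}a_j$, and this holds for every $q\in(2,\infty)$. If $r\le1$ or $q>p$, we sum directly, using $a_j\le2^{-j/p}D$. If $r>1$ and $q=p$, we apply Lemma \ref{sum} with $2<q_0<p<q_1$ and $2/(3q_1)\ge\delta$. The first term of \eqref{Lq} is controlled by the second, since $H^{1+\delta}(S^2)\subset L^\infty(S^2)$.

Now $|rZF(u)|\le br^{1-p}|\phi|^{p-1}|Z\phi|$. Taking $q=p$, we find
\[
a_j\lesssim(\eta+D)^p\int_{I_j}r^{1-p}\min(r,1)\,dr\lesssim(\eta+D)^p\,2^{j(2-p)}.
\]
Hence $D\lesssim(\eta+D)^pJ(T)^{1/p}$. For small $c$, continuity in $T$ yields
\begin{equation}\label{D}
D\le C\eta^pJ(T)^{1/p}\le\eta,
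\end{equation}
which proves \eqref{Lq}. With $q=p+1$ we then obtain
\[
\int_0^T\!\!\int|u|^p|\partial_tu|\,dx\,dt\lesssim\eta^{p+1}\int_0^\infty r^{1-p}\min(r,1)\,dr\lesssim\eta^{p+1}.
\]
This integral controls the variation of both $E[u]$ and $\int|u|^{p+1}dx$, so \eqref{en} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{life}]
Suppose that $T_*<\infty$ and $\eta^{p(p-1)}J(T_*)\le c$. By \eqref{en}, $u$ is bounded in $H^1$ on $[0,T_*)$. Since
\[
\|F'(u)\partial_tu\|\lesssim\|u\|_{L^{3(p-1)}}^{p-1}\|\partial_tu\|_{L^6}\lesssim\|u\|_{H^1}^{p-1}E[\partial_tu]^{1/2},
\]
Gronwall's inequality bounds $E[\partial_tu]$. Then $Au=F(u)-\partial_t^2u$ is bounded in $L^2$ as well, which contradicts $T_*<\infty$. So either $T_*=\infty$ or $J(T_*)>c\eta^{-p(p-1)}$. This gives both lower bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $T<T_*$ be such that $|u|\le1$ on $[0,T]$. For such values of $u$, \eqref{F} remains true when $p$ is decreased. To prove \eqref{bound} we may therefore assume
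\[
12/5<1+\sqrt2<p<22/9 .
\]
Then $J$ is bounded, so Lemma \ref{apriori} applies for small $\eta$, independently of $T$.

It remains to estimate $M=\sup_{[0,T]}E[\partial_tu]$. We use the identity
\begin{equation}\label{id}
\frac d{dt}\Big(E[\partial_tu]-\int F'(u)(\partial_tu)^2dx\Big)=-\int F''(u)(\partial_tu)^3dx,
\end{equation}
which is valid because $\partial_tu\in C(H^1)\cap C^1(L^2)$ and $u\in C(L^\infty)$. The integral on the left is $O(\eta^2)$ by \eqref{en}. By the embedding $H^{1/3}(S^2)\subset L^3(S^2)$, interpolation and \eqref{tr2},
\[
\|\partial_t\phi\|_{L^3_\omega}^3\lesssim\|\partial_t\phi\|_{H^{3/11}_\omega}^{11/5}\|\partial_t\phi\|_{H^{1/2}_\omega}^{4/5}\lesssim(rM)^{2/5}\|\partial_t\phi\|_{H^{3/11}_\omega}^{11/5}.
\]
Note that $3/11<2/(3p)$. Define $q\in(p,\infty)$ by $\frac{p-2}q+\frac{11}{5p}=1$. H\"older's inequality in $t$ and \eqref{Lq} give
\begin{align*}
\int_0^T\!\!\int|u|^{p-2}|\partial_tu|^3dx\,dt
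&\lesssim M^{2/5}\int_0^\infty r^{\frac75-p}\|\phi\|_{L^q_tL^\infty_\omega}^{p-2}\|\partial_t\phi\|_{L^p_tH^{3/11}_\omega}^{11/5}\,dr\\
&\lesssim M^{2/5}\eta^{p+\frac15}\int_0^\infty r^{\frac75-p}\min(r,1)\,dr .
\end{align*}
The last integral converges since $p>12/5$. Thus \eqref{id} gives $M\lesssim\eta^2+\eta^{p+1/5}M^{2/5}$, and so $M\lesssim\eta^2$.

Also $\|F(u)\|^2\lesssim\int|u|^{p+1}dx\lesssim\eta^2$, so the equation bounds $\|Au\|$. We have proved \eqref{bound} on $[0,T]$. By \eqref{Linf}, $|u|\le1/2$ there if $\eta_0$ is small. By continuity, \eqref{bound} holds on $[0,T_*)$, and hence $T_*=\infty$.

Finally, suppose that the original power $p$ exceeds $5/2$, and put $q=\min(p,11/4)$. The dual form of \eqref{tr2} is
\[
\|A^{-1/2}G\|\lesssim\int_0^\infty r^{1/2}\|\widetilde G(r)\|_{L^2_\omega}\,dr .
\]
Since $|F(u)|\le b|u|^q$, we get from \eqref{IE} and \eqref{Lq}
\[
\|u(t)\|\lesssim\eta+\eta^q\int_0^\infty r^{\frac32-q}\min(r,1)\,dr\lesssim\eta .\qedhere
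\]
\end{proof}

\begin{remark}\label{L2}
Let $V=2/r^2$, which is admissible in \cite{GK}, and let $F(u)=|u|^{p-1}u$ with $1+\sqrt2<p<5/2$. Choose $h\in C_0^\infty(-1,0)$ with $\int F(h')>0$. Take the data of the linear solution given by
\[
ru_0=\phi_0=\varepsilon\big(h'(t-r)+h(t-r)/r\big).
\]
Since $(-\Delta+V)|x|=0$,
\[
\int u(T)|x|\,dx=O(T)+4\pi\int_0^{T+1}\!\!\int_0^T(T-t)\,r^{3-p}F(\phi)\,dt\,dr .
\]
By \eqref{D} and the proof of \eqref{Lq}, $\|(\phi-\phi_0)(\cdot,r)\|_{L^p_t}\lesssim\varepsilon^2$ uniformly in $r$. Replacing $\phi$ by $\phi_0$ therefore costs $O(\varepsilon^{p+1}T^{5-p})$. With $\phi_0$, the double integral is asymptotic to $c\varepsilon^pT^{5-p}$, where $c>0$. For fixed small $\varepsilon$, the Cauchy--Schwarz inequality now gives $\|u(T)\|\gtrsim T^{5/2-p}$ for large $T$.
\end{remark}

\section{Proof of Theorem \ref{low}}

Since $n\le4$, we have $p>p_S(n)\ge2$. Put
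\[
\delta=\frac2{3p},\qquad\beta=\frac{n-1}2-\frac{p+1}{p(p-1)} .
\]
The assumption on $p$ says exactly that $0<\beta<1/p$. The norm $\|u\|_X$ is the essential supremum of $r^{-\beta}\|\widetilde u(\cdot,r)\|_{L^p_tH^{1+\delta}_\omega}$.

Decompose the data by a smooth radial dyadic partition of unity. Let $v_R$, $R\in2^{\mathbb Z}$, be the linear wave arising from the piece at $|x|\sim R$. Then $E[\Omega v_R]^{1/2}\lesssim[f,g]R^{\beta-1/p-1/2}$. We define the linear part of \eqref{IE} as $u_0=\sum_Rv_R$. By Proposition \ref{hom}, this series converges and
\[
\|\widetilde u_0(\cdot,r)\|_{L^p_tH^{1+\delta}_\omega}\lesssim[f,g]\sum_R\min(r,R)^{1/p}R^{\beta-1/p}\lesssim[f,g]\,r^\beta .
\]
We extend $\mathcal L$ by continuity to all sources for which the right side in Proposition \ref{inh}, with $q=p$ and $T=\infty$, is finite. With these definitions, a solution of \eqref{IE} in $X$ solves \eqref{pn} in the sense of distributions for $x\ne0$.

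We claim that, for functions on the sphere,
\begin{equation}\label{lip}
\|F(w_1)-F(w_2)\|_{H^1_\omega}\lesssim\big(\|w_1\|_{H^{1+\delta}_\omega}+\|w_2\|_{H^{1+\delta}_\omega}\big)^{p-1}\|w_1-w_2\|_{H^{1+\delta}_\omega}.
\end{equation}
For $n\le3$ this follows from \eqref{F} and $H^{1+\delta}_\omega\subset L^\infty$. For $n=4$ we use $H^\delta_\omega\subset L^{s_1}$ and $H^{1+\delta}_\omega\subset L^{s_2}$, where $\frac1{s_1}=\frac12-\frac\delta3$ and $\frac1{s_2}=\frac16-\frac\delta3$. H\"older's inequality requires $\frac1{s_1}+\frac{p-1}{s_2}\le\frac12$. This is the condition $p\le7/3$, which holds.

By \eqref{lip} and Proposition \ref{inh}, applied after each $\Omega$,
\[
\|\mathcal L(F(u)-F(v))\|_X\lesssim\Gamma\,(\|u\|_X+\|v\|_X)^{p-1}\|u-v\|_X,
\]
where
\[
\Gamma=\sup_{r>0}r^{-\beta}\int_0^\infty\min(r,\rho)^{1/p}\rho^{\beta-1/p-1}d\rho=\frac1\beta+\frac1{1/p-\beta}.
\]
Thus $u\mapsto u_0+\mathcal LF(u)$ is a contraction of the ball $\|u\|_X\le C[f,g]$ when $[f,g]$ is small. \qed

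\section{Proof of Theorem \ref{high}}

The potential will be a staircase. On a long step the solution spreads out like a Klein--Gordon wave. For $p<2$ this makes $\int|u|^pdx$ large, too large for a global solution on the next, much lower, step.

Fix a smooth non-increasing $\chi$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. Let $R_0=1$ and $R_j\ge5R_{j-1}$, and put
\[
V(r)=\sum_{j\ge1}\big(R_{j-1}^{-2}-R_j^{-2}\big)\chi(r-R_j).
\]
We choose $\varepsilon_j$ and $R_j$ by induction. Suppose that $R_1,\dots,R_{j-1}$ are fixed, and write $m=1/R_{j-1}$ and $R=R_j$. Whatever the later choices are, $V$ is already determined on $[0,R_{j-1}+1]$. It equals $m^2$ on $[R_{j-1}+1,R]$ and $R^{-2}$ on $[R+1,5R]$.

Constants below may depend on $n$, $g$ and $R_1,\dots,R_{j-1}$. They do not depend on $R$, on $\varepsilon$, on the later choices, or on $p\in[p_S(n),1+4/n)$. For such $p$ we have
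\[
1+\frac4{n+1}<p<\frac95,\qquad 0<\sigma:=\frac2{p-1}-\frac n2<\frac12 .
\]

The problem is energy subcritical and $V$ is bounded. By the standard local theory (cf.\ \cite{GV}), the data $(0,\varepsilon g)$ give a unique maximal solution in $C(H^1)\cap C^1(L^2)$. It is radial, is supported in $|x|\le t+1$, and conserves energy. \emph{Assume that it is global.} We shall show that, for small $\varepsilon>0$ and large $R$,
\begin{equation}\label{contra}
\varepsilon\le C_1\varepsilon^p+C_1R^{-\sigma}.
\end{equation}
This proves the theorem. Indeed, choose $\varepsilon_j\le1/j$ small, with $C_1\varepsilon_j^{p_S(n)-1}\le1/2$. Then choose $R_j$ large, with $C_1R_j^{-1/j}<\varepsilon_j/2$. For $\varepsilon=\varepsilon_j$, \eqref{contra} is false as soon as $j\ge1/\sigma$.

\smallskip
\emph{Step 1. An oscillating test function.}
Let $\Phi_\lambda$ be the smooth radial solution of $(-\Delta+V)\Phi_\lambda=\lambda^2\Phi_\lambda$ with $\Phi_\lambda(0)=1$. The function $\lambda\mapsto\int g\Phi_\lambda\,dx$ is entire, positive at $0$, and independent of the $R_j$. Hence there is $a\in C_0^\infty(2,3)$ such that
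\[
\Psi(t,x)=\int a(\lambda)e^{-i\lambda t}\Phi_\lambda(x)\,d\lambda
\]
satisfies $\int g\Psi(0)\,dx=1$. This function solves the linear equation. We claim that, for $r=|x|\le t+1$ and $0\le t\le3R$,
\begin{equation}\label{Psi}
|\Psi|+|\partial_t\Psi|\lesssim\begin{cases}(1+t)^{-n/2}&\text{always},\\(1+t)^{-n-2}&\text{if }r\le3t/4.\end{cases}
\end{equation}

For $r\le R_{j-1}+1$ it suffices to integrate by parts in $\lambda$. For $R_{j-1}+1\le r\le5R$ put $\xi=(\lambda^2-m^2)^{1/2}$. Then
\begin{equation}\label{WKB}
r^{\frac{n-1}2}\Phi_\lambda(r)=\sum_{\kappa_1,\kappa_2=\pm1}b_{\kappa_1\kappa_2}(\lambda,r)\,e^{i\kappa_1\xi\min(r,R)+i\kappa_2\lambda(r-R)_+},
\end{equation}
where every $\lambda$-derivative of the amplitudes is bounded on $[2,3]$, uniformly in $r$ and $R$.

To verify this, recall that $z^{1/2}e^{\mp iz}H^\pm_{(n-2)/2}(z)$ are symbols of order zero for $z\ge1$, where $H^\pm$ are the Hankel functions. For $r\le R$, the left side of \eqref{WKB} is a combination of $(\xi r)^{1/2}H^\pm_{(n-2)/2}(\xi r)$ with smooth coefficients independent of $R$. The transfer matrices of the radial equation within $[R,R+1]$ have uniformly bounded $\lambda$-derivatives. On $[R+1,5R]$ we use Hankel functions with wave number $(\lambda^2-R^{-2})^{1/2}$. Its difference from $\lambda$ is $O(R^{-2})$ with all derivatives, and is absorbed in the amplitude.

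On $[2,3]$ we have $1\le d\xi/d\lambda\le5/4$ and $|d^2\xi/d\lambda^2|=m^2/\xi^3\gtrsim1$. If $r\le3t/4$, the $\lambda$-derivative of the total phase has modulus at least $t/16$, and repeated integration by parts gives rapid decay. If $r\ge3t/4$, van der Corput's lemma gives the bound $Cr^{-(n-1)/2}\min(r,R)^{-1/2}$. This proves \eqref{Psi}.

\smallskip
\emph{Step 2. A priori bounds.}
We show that
\begin{gather}
\int_0^{3R}\!\!\int|u|^p\,dx\,dt\lesssim R^{n+1},\label{crude}\\
\int_0^{3R}\!\!\int_{r\ge R}(1+r-R)|u|^p\,dx\,dt\lesssim R^{\frac n2-\sigma}.\label{outer}
\end{gather}
Let $0\le\theta\le1$ be smooth, with $\theta=1$ on $(-\infty,3]$ and $\theta=0$ on $[4,\infty)$. Test the equation with $\theta(t/R)^{2p'}$. Since $g\ge0$ and $V\le1$, H\"older's inequality gives \eqref{crude}.

The function $\Phi_0$ is positive and increasing. Testing with $\theta(t/R)^{2p'}\Phi_0$ gives in the same way
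\[
\int_0^{3R}\!\!\int|u|^p\Phi_0\,dx\,dt\lesssim R^{n+1-2p'}\Phi_0(5R)=R^{\frac n2-\sigma-1}\Phi_0(5R).
\]
The function $z=\Phi_0'/\Phi_0\ge0$ satisfies $z(0)=0$ and $z'\le V-z^2$. Hence $z\le1$ everywhere, and by comparison $z\le(r-R)^{-1}+R^{-1}$ on $[R+1,5R]$. It follows that $\Phi_0(r)\gtrsim\Phi_0(5R)(1+r-R)/R$ on $[R,5R]$, which gives \eqref{outer}.

\smallskip
\emph{Step 3. The solution in $r\le R$.}
For $t\le R-1$ we have $V\ge m^2$ on the support of $u$. Energy conservation, Sobolev's inequality and continuity give, for small $\varepsilon$,
\begin{equation}\label{KG}
\|u(t)\|_{H^1}+\|\partial_tu(t)\|\lesssim\varepsilon,\qquad t\le R-1 .
\end{equation}
For $R-1\le t\le3R/2$ put
\[
N(t)=R^{\sigma-\frac n2}\int_{R-1}^t\int_{s-R/2\le r\le R}|u(s,x)|^p\,dx\,ds .
\]
We claim that $N(3R/2)\le1$ for large $R$.

Since $V\ge m^2$ on $B(R)$, every radial $w\in H^1$ satisfies $\|w\|_{L^2(B(R))}\lesssim\|A^{1/2}w\|$ and
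\[
|w(r)|\lesssim R^{-\frac{n-1}2}\big(1+(r-R)_+\big)^{1/2}\|A^{1/2}w\|,\qquad r\ge R/4 .
\]
The latter is the one-dimensional Sobolev inequality for $r\le R$, and follows by integrating $w'$ for $r>R$.

Apply the dual estimates to Duhamel's formula starting at time $R-1$. By finite speed of propagation, only the source in $\{r\ge s-R/2\}$ affects that region. With \eqref{KG}, \eqref{outer} and $\sigma<1/2$ we obtain
\[
\|u(t)\|_{L^2(r\ge t-R/2)}\lesssim R^{\frac12-\sigma}(1+N(t)).
\]
By H\"older's inequality and the relation $(p-1)(\sigma+n/2)=2$,
\[
N(t)\lesssim R^{\sigma-\frac n2+1+n(1-\frac p2)+p(\frac12-\sigma)}(1+N(t))^p=R^{\frac p2-1}(1+N(t))^p .
\]
Since $p<9/5$ and $N(R-1)=0$, the claim follows by continuity.

\smallskip
\emph{Step 4. End of the proof.}
Put $\vartheta(t)=\theta(1+t/R)$, which equals $1$ for $t\le2R$ and $0$ for $t\ge3R$. Testing the equation with $\vartheta\Psi$ gives
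\[
\varepsilon=-\iint|u|^p\vartheta\Psi\,dx\,dt+\iint u\,(2\vartheta'\partial_t\Psi+\vartheta''\Psi)\,dx\,dt .
\]
By \eqref{KG} and \eqref{Psi}, the times $t\le R-1$ contribute at most
\[
C\varepsilon^p\int_0^\infty(1+t)^{n(1-\frac p2)-\frac n2}dt\lesssim\varepsilon^p,
\]
because $n(p-1)/2>2n/(n+1)>1$. The region $t\ge R-1$, $r\le3t/4$ contributes $O(R^{-1})$, by \eqref{Psi} and \eqref{crude}.

There remains the region $t\ge R-1$, $r\ge3t/4$, where $|\Psi|+|\partial_t\Psi|\lesssim R^{-n/2}$. Its points with $r\le R$ satisfy $t-r\le R/3$. So Step 3 and \eqref{outer} show that the first integral over this region is $O(R^{-\sigma})$.

In the second integral $t\ge2R$, and hence $r\ge3R/2$. There \eqref{outer} gives $\iint|u|^p\lesssim R^{n+1-2p'}$. By H\"older's inequality, $\iint|u|\lesssim R^{n/2+1-\sigma}$. Since $|\vartheta'|+|\vartheta''|\lesssim R^{-1}$, this integral is also $O(R^{-\sigma})$. We have proved \eqref{contra}. \qed

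\end{document}
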